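\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\hv}{\hat v}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of linear Landau damping for the Vlasov--Maxwell system in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decay estimates of Han-Kwan, Nguyen and Rousset for the relativistic Vlasov--Maxwell system linearized at a radial homogeneous equilibrium in $\RR^3$. Each Green function is written as a sum of pole contributions and one real integral over the phase velocity. No analytic continuation is used, and the equilibrium need not be analytic. All the decay rates are recovered, with the same number of velocity derivatives and weights. Two terms have to be added to the norm of the initial data, and we show by examples that the estimates are false if either of them is omitted.
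\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relativistic Vlasov--Maxwell system describes electrons moving in their own electromagnetic field, on a fixed uniform background of ions. Any radial profile $\mu(v)\ge0$ whose mass equals the ion density is a steady state, and the linearized equations at $\mu$ are
\begin{equation}\label{VM}
\left\{\begin{aligned}
&\partial_tf+\hv\cdot\nabla_xf+E\cdot\nabla_v\mu=0,\\
&\partial_tB+\nabla_x\times E=0,\qquad\qquad \nabla_x\cdot E=\rho[f],\\
&-\partial_tE+\nabla_x\times B=\bj[f],\qquad \nabla_x\cdot B=0.
\end{aligned}\right.
\end{equation}
Here $x,v\in\RR^3$, $\jb v=\sqrt{1+|v|^2}$, $\hv=v/\jb v$, $\rho[f]=\int f\,dv$ and $\bj[f]=\int\hv f\,dv$. The magnetic force is absent because $\nabla_v\mu$ is parallel to $\hv$. The initial data $(f^0,E^0,B^0)$ are real, the initial fields vanish at infinity, and
\begin{equation}\label{comp}
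\nabla_x\cdot E^0=\rho[f^0],\qquad\nabla_x\cdot B^0=0,\qquad\iint f^0\,dx\,dv=0.
\end{equation}
Han-Kwan, Nguyen and Rousset \cite{HKNR} split the field $(E,B)$ into waves of Klein--Gordon type, which decay like $t^{-3/2}$, and a regular part, which decays almost like $t^{-4/3}$ and gains $t^{-1/3}$ with each derivative. The purpose of this paper is to give a short and self-contained proof of their estimates.

\subsection{Main result}

We take $\mu(v)=F(\jb v^2)$ and assume:
\begin{itemize}
\item[{\bf(H)}] $F\ge0$ is smooth on $[1,\infty)$, its support is unbounded, and $|F^{(j)}(s)|\le C_js^{-N_0/2-j}$ for all $j\ge0$.
\end{itemize}
Every nonzero equilibrium satisfying the holomorphy and decay assumptions (H1)--(H2) of \cite{HKNR} satisfies (H).

Fix a smooth nonincreasing function $\chi_0$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\phi(s)=\chi_0(s)-\chi_0(2s)$. Let $P_\lambda$ and $P_{\le1}=1-P_{>1}$ be the Fourier multipliers in $x$ with symbols $\phi(|k|/\lambda)$ and $\chi_0(|k|)$. Sums over $\lambda$ are dyadic. We write $\|\cdot\|_p$ for the norm of $L^p_x$, and
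$\|u\|_{B^s_{p,2}}=\|P_{\le1}u\|_p+(\sum_{\lambda>1}\lambda^{2s}\|P_\lambda u\|_p^2)^{1/2}$.
The Leray projector is $\mP$. The norm of the data used in \cite{HKNR} is
\begin{equation}\label{eps0}
\begin{aligned}
\epsilon_0={}&\sum_{|\beta|\le1+M_0}\|\jb v^{6+M_0}\partial_v^\beta f^0\|_{L^1_x(L^1_v\cap L^\infty_v)}+\|\jb x\rho[f^0]\|_{L^1\cap L^\infty}+\|\nabla\mP\bj[f^0]\|_{L^2\cap B^1_{1,2}}\\
&+\|\nabla E^0\|_{L^2\cap B^2_{1,2}}+\|B^0\|_{L^2\cap B^3_{1,2}}+\|\nabla\Delta^{-1}\nabla\times B^0\|_{B^3_{1,2}}+\|\Delta^{-1}\nabla\times B^0\|_{L^1}.
\end{aligned}
\end{equation}
We also set
\begin{equation}\label{eps1}
\|f\|_{X_j}=\sum_{|\beta|\le j}\|\jb v^{3j+5/2}\partial_v^\beta f\|_{L^1_xL^2_v},\qquad
\epsilon_1=\|\mP E^0\|_{1}+\Big(\sum_{\lambda>1}\lambda^4\|P_\lambda f^0\|_{X_1}^2\Big)^{1/2}.
\end{equation}
Note that $\|f^0\|_{X_1}\lesssim\epsilon_0$ for every $M_0\ge0$. The last term in \eqref{eps1} replaces $L^1_x$ by $B^2_{1,2}$ in this norm.

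\begin{theorem}\label{main}
Assume {\rm(H)}, let $0\le M_0\le\lfloor(N_0-19)/2\rfloor$ be an integer, and suppose that $\epsilon:=\epsilon_0+\epsilon_1<\infty$. The solution of \eqref{VM}--\eqref{comp} can be written as
\[
E=E^{osc}+E^r,\qquad E^{osc}=E^{osc,(1)}+E^{osc,(2)},\qquad B=B^{osc}+B^r,
\]
where, for all $t\ge0$,
\begin{gather}
\|E^{osc}(t)\|_p+\|B^{osc}(t)\|_p\lesssim\epsilon\,\jb t^{-3(\frac12-\frac1p)},\qquad 2\le p<\infty,\label{oscp}\\
\|E^{osc,(1)}(t)\|_\infty+\|E^{osc,(2)}(t)\|_{B^0_{\infty,2}}+\|B^{osc}(t)\|_{B^0_{\infty,2}}\lesssim\epsilon\,\jb t^{-3/2},\label{oscinf}
\end{gather}
and, for all $1\le p\le\infty$, $|\alpha|\le M_0$ and $\delta>0$,
\begin{equation}\label{reg}
\|\partial_x^\alpha E^r(t)\|_p+\|\partial_x^\alpha B^r(t)\|_p\lesssim\epsilon_0\,\jb t^{-\frac43-\frac{|\alpha|}3+\frac1p+\delta}.
\end{equation}
\end{theorem}

These are the estimates of \cite[Theorem 1.1]{HKNR}. We refer throughout to the arXiv version of that paper and have not compared it with the journal version. Our class of equilibria is larger, and our bound on $\|E^{osc,(1)}\|_\infty$ does not need the two further norms which appear there. On the other hand, the statement in \cite{HKNR} has $\epsilon_0$ in place of $\epsilon$. We do not prove that statement, because it is false for any choice of the decomposition.

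\begin{proposition}\label{counter}
Assume {\rm(H)} with $N_0\ge19$. There are two families of Schwartz data satisfying \eqref{comp}, with $\rho[f^0]=\bj[f^0]=0$ and $\epsilon_0\lesssim1$, such that the following holds.
\begin{itemize}
\item[(a)] In the first family $E^0=B^0=0$, and $\|B(t)\|_2$ is unbounded for each fixed $t>0$. Moreover, Theorem \ref{main} fails if $\lambda^4$ is replaced in \eqref{eps1} by $\lambda^{2s}$ with $s<2$.
\item[(b)] In the second family $f^0=0$ and $B^0=0$, and $\|P_{\le1}E(t)\|_\infty\gtrsim t^{-1}$ at arbitrarily large times $t$, which depend on the data.
\end{itemize}
\end{proposition}

Part (a) contradicts \eqref{oscp} and \eqref{reg} for $p=2$ if the second term of $\epsilon_1$ is dropped. Part (b) contradicts \eqref{oscinf} and \eqref{reg} if the first term is dropped.

\subsection{Wave structure}\label{sec-wave}

The proof splits $U=(E,B)$ into a wave part $U^w$ and a damped part $U^d$. Each component of $U^w$ is a finite sum of real parts of terms
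\begin{equation}\label{waves}
a(D)e^{-it\tau(D)}u^0,\qquad a(D)\int_0^te^{-i(t-s)\tau(D)}J_i(s)\,ds.
\end{equation}
Here $D=-i\nabla_x$, $u^0$ is a component of $U^0=(E^0,B^0)$, $J$ is the current generated by free transport, and $a$ is a symbol of order zero. For the transverse waves $U^w_T$, the relation $\tau=\tau_T$ is real and behaves like $\jb k$. For the longitudinal waves $E^w_L$, the amplitude has bounded support, and $\tau=\tau_L$ is real up to a threshold $|k|=\kappa_0$ and weakly damped just above it. In Theorem \ref{main} we take
\begin{equation}\label{split}
E^{osc,(1)}=E^w_L,\qquad(E^{osc,(2)},B^{osc})=U^w_T+P_{>1}U^d,\qquad(E^r,B^r)=P_{\le1}U^d.
\end{equation}

The tail $P_{>1}U^d$ is not a wave. It is of lower order, in that it satisfies \eqref{oscp}--\eqref{oscinf} with an extra factor $\jb t^{-1/2}$. It is left out of the regular part only because the data may be too rough for \eqref{reg}. Indeed, the waves carry no charge at high frequencies. If the tail were part of $E^r$, then \eqref{reg} at $t=0$ would force $\rho[f^0]\in W^{M_0-1,\infty}$, which does not follow from $\epsilon<\infty$ when $M_0\ge2$. For smoother data the tail can be moved. \emph{If the $x$-derivatives of the data up to order $M_0+3$ also have finite norm \eqref{eps0}, then Theorem \ref{main} holds with $(E^{osc},B^{osc})=U^w$ and $(E^r,B^r)=U^d$, the sum of these norms replacing $\epsilon_0$ in \eqref{reg}.} This is proved along with the theorem.

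\subsection{Related results on Landau damping}

Collisionless damping was discovered by Landau \cite{Landau}, and Mouhot and Villani \cite{MV} established it for the nonlinear Vlasov--Poisson system on the torus. In the whole space, long waves are damped very weakly \cite{GS} and decay by dispersion instead. This was proved for the linearized Vlasov--Poisson system in \cite{BMM,HKNRVP}; see also \cite{IPWW}. Nguyen \cite{Nguyen} treated non-analytic equilibria and the threshold at which Langmuir waves begin to be damped. For the Vlasov--Maxwell system with Newtonian transport, Smith \cite{Smith} recently studied the Poisson equilibrium, whose dispersion functions are rational. The data norm in \cite{Smith} contains terms of the same kind as $\epsilon_1$.

Writing a Green function as poles plus an integral along the cut goes back to van Kampen \cite{vK} and Case \cite{Case}, and is customary in the physics of relativistic plasmas \cite{BVHKP}. The closest mathematical use we know of is by Li, Nguyen and Xue \cite{LNX}. They obtain pointwise bounds for the classical and relativistic Vlasov--Poisson systems from a spectral measure, and keep all frequencies near the threshold in the wave part.

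From \cite{HKNR} we borrow the reduced densities \eqref{m} and the use of the variable $|k|^2/\tau^2$ to locate the poles. Isolating a pole by Taylor expansion is an idea of \cite{Nguyen,HKNR}, and integration by parts in time at low frequencies is used in \cite{BMM,Nguyen,HKNR}. Lemma \ref{duhamel} is in the spirit of the velocity averaging lemmas \cite{GLPS}. No result of these papers is used below.

\subsection{Organization of the paper}

The proof has three parts.

\medskip\noindent{\bf I.} In Section \ref{sec-FL} we solve directly for $(E,B)$, without potentials. One function $Q$ governs both polarizations. Stability is read off its imaginary part, and the convexity of both dispersion relations follows from a single identity. To cross the threshold we use a Taylor polynomial at a \emph{real} point, so that the dispersion function is never extended to the stable half-plane.

\medskip\noindent{\bf II.} In Section \ref{sec-G} we subtract the poles and recover what is left from its imaginary part. Away from the threshold this gives an explicit density on $[-1,1]$, from which the scale $|k|^3t$ is read off. This replaces the contour estimates of \cite[Appendices A and B]{HKNR}.

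\medskip\noindent{\bf III.} In Section \ref{sec-decay} we estimate the fields one dyadic block at a time.

\medskip\noindent Appendix \ref{sec-osc} proves the dispersive estimate, and Appendix \ref{sec-counter} proves Proposition \ref{counter}.

\subsection*{Notation}
We write $r=|k|$ and $\omega=k/r$. The subscripts $L$ and $T$ denote the parts of a vector parallel and orthogonal to $\omega$, and $p'$ is the exponent conjugate to $p$. We fix
\begin{equation}\label{indices}
n=1+\lfloor M_0/3\rfloor,\qquad N=n+1,\qquad K=M_0+8.
\end{equation}
Then $3n\ge M_0+1$, $N+6\le K$ and $\|f^0\|_{X_n}\lesssim\epsilon_0$. A \emph{symbol} is a function with $|\partial_k^\beta a|\lesssim r^{-|\beta|}$ for $|\beta|\le2$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{bern}
\|u\|_1\lesssim\|\wh u\|_{L^2}^{1/4}\|\nabla^2_k\wh u\|_{L^2}^{3/4}.
\end{equation}
Hence a symbol supported in $r\approx\lambda$ defines a multiplier which is bounded on every $L^p$, uniformly in $\lambda$. Also $\|P_\lambda u\|_p\lesssim\lambda^{3/p'}\|P_\lambda u\|_1$.

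\section{Fourier--Laplace analysis}\label{sec-FL}

\subsection{Resolvent equations}

For fixed $k\ne0$, the Fourier transform of \eqref{VM} is a linear differential equation with bounded generator on $L^1_v\times\mathbb C^6$. For $\Im z$ large we may therefore set
\[
\wt u(z)=\int_0^\infty e^{irzt}\,\wh u(t,k)\,dt .
\]
The variable $z$ is a phase velocity. We introduce the free densities and the source
\[
\varrho=\int f^0(x-t\hv,v)\,dv,\qquad J=\int\hv f^0(x-t\hv,v)\,dv,\qquad S=\delta_{t=0}E^0-J.
\]
For $|u|<1$, with $\Gamma=(1-u^2)^{-1}$, let
\begin{equation}\label{m}
m_0(u)=2\pi\Gamma F(\Gamma)+2\pi\int_\Gamma^\infty F,\qquad m_L(u)=u^2m_0(u),\qquad m_T(u)=\frac\pi\Gamma\int_\Gamma^\infty F,
\end{equation}
and extend these functions by zero. They are even. By (H), $m_0$ and $m_T$ are positive on $(-1,1)$. Since $N_0/2-1\ge K+1/2$, all three satisfy
\begin{equation}\label{mflat}
|m^{(j)}(u)|\lesssim(1-u^2)^{K+1/2-j},\qquad|u|<1.
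\end{equation}
With $(c,m)=(0,m_L)$ in the longitudinal case and $(c,m)=(1,m_T)$ in the transverse case, define
\begin{equation}\label{Q}
Q(\tau,r)=\tau-\frac{cr^2}\tau-\int\frac{m(u)}{\tau-ru}\,du,\qquad h(z,r)=\frac r{Q(rz,r)}.
\end{equation}

\begin{lemma}\label{resolvent}
The fields are given by
\[
\wt E=\frac ir\Big[h_L\wt S_L+h_T\wt S_T-\frac{h_T}z\,\omega\times\wh B^0\Big],\qquad
\wt B=\frac ir\Big[\frac{h_T}z\,\omega\times\wt S+\Big(\frac1z+\frac{h_T}{z^2}\Big)\wh B^0\Big].
\]
\end{lemma}

\begin{proof}
With $\varphi(s)=F(s^2)$, the Vlasov equation gives
\[
\wt\bj=\wt J-\frac ir\int\frac{\hv\,(\hv\cdot\wt E)}{z-\omega\cdot\hv}\,\varphi'(\jb v)\,dv.
\]
Use the coordinates $s=\jb v$, $u=\omega\cdot\hv$ and the angle $\vartheta$ around $\omega$. Then $dv=s^2\,ds\,du\,d\vartheta$ on $\{s^2>\Gamma\}$, and $|\hv_T|^2=1-u^2-s^{-2}$. Integrating in $\vartheta$, and then by parts in $s$, we find
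\[
\wt\bj=\wt J+\frac ir\Big[\wt E_L\int\frac{m_L(u)}{z-u}\,du+\wt E_T\int\frac{m_T(u)}{z-u}\,du\Big].
\]
Maxwell's equations read $z\wt B=\omega\times\wt E+\frac ir\wh B^0$ and $-irz\wt E-ir\omega\times\wt B+\wt\bj=\wh E^0$. Eliminating $\wt B$ gives $-i(Q_L\wt E_L+Q_T\wt E_T)=\wt S-z^{-1}\omega\times\wh B^0$, with $Q$ evaluated at $(rz,r)$. Both formulas follow.
\end{proof}

\subsection{Spectral stability}

From \eqref{Q},
\[
\Im Q=\Big(1+\frac{cr^2}{|\tau|^2}+\int\frac{m(u)}{|\tau-ru|^2}\,du\Big)\Im\tau.
\]
So $Q$ has no zero off the real axis, and $h$ is holomorphic in $\{\Im z>0\}$. It satisfies $h(-\bar z)=-\overline{h(z)}$, and it is holomorphic at infinity with $h=1/z+O(z^{-2})$. Since $m_0$ is even,
\begin{equation}\label{hLT}
\begin{aligned}
h_L&=\frac{r^2}{z(r^2-\Phi(z))},&\Phi(z)&=\int\frac{u\,m_0(u)}{z-u}\,du,\\
h_T&=-\frac{r^2z}{M(z,r)},&M(z,r)&=r^2(1-z^2)+\Psi(z),\qquad\Psi(z)=z\int\frac{m_T(u)}{z-u}\,du.
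\end{aligned}
\end{equation}
We use the Plemelj--Privalov theorem \cite[Chapter 2]{Mus}: if $m\in C^{K,1/2}(\RR)$ is real and compactly supported, then $\int m(u)(z-u)^{-1}du$ is $C^K$ on $\{\Im z\ge0\}$, and its imaginary part on the real axis is $-\pi m(z)$. By \eqref{mflat} this applies to $\Phi$ and $\Psi$. Values on the real axis will always be limits from above. Thus $\Im\Phi=-\pi zm_0(z)$ and $\Im M=-\pi zm_T(z)$ for real $z$.

\begin{lemma}\label{cut}
We have $\Phi(0)=:-\kappa_D^2<0$, $\Phi(\pm1)=:\kappa_0^2>0$ and $\Phi'(1)<0$. For $z\in[-1,1]$ and each $\eta>0$,
\[
|r^2-\Phi(z)|\gtrsim_\eta\jb r^2\quad\text{if }|r-\kappa_0|\ge\eta,\qquad\qquad|M(z,r)|\gtrsim|z|+r^2(1-z^2)\quad\text{for all }r.
\]
\end{lemma}

\begin{proof}
We have $\Phi(0)=-\int m_0$, and $\Phi(z)=\int m_L(u)(z^2-u^2)^{-1}du$ for real $|z|\ge1$. This gives the signs. As $\Im\Phi\ne0$ for $0<|z|<1$, the compact set $\Phi([-1,1])$ meets $[0,\infty)$ only at $\kappa_0^2$, which gives the first bound. Next, $\Psi(\pm1)>0$, so $\Re M\gtrsim1+r^2(1-z^2)$ near $z=\pm1$. Away from these points, $|z|\lesssim|\Im M|$ and $r^2(1-z^2)\le|M|+C|z|$.
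\end{proof}

\subsection{Dispersion relations}

\begin{proposition}\label{disp}
The real zeros of $Q(\cdot,r)$ with $|\tau|\ge r$ are two simple zeros $\pm\tau(r)$. They exist for all $r>0$ in the transverse case, and exactly for $r\le\kappa_0$ in the longitudinal case. The function $h$ has residue $b(r)=1/\partial_\tau Q(\tau(r),r)$ at $\pm\zeta(r)$, where $\zeta=\tau/r$. Both $\tau/\jb r$ and $b$ are positive $C^4$ functions of $\theta=r^2/\jb r^2$ on a closed subinterval of $[0,1]$, and
\begin{equation}\label{KG}
\tau'\approx\frac r{\jb r},\qquad\tau''\approx\frac1{\jb r^3},\qquad-\zeta'\approx\frac1{r^2\jb r},\qquad|\partial_k^\beta\tau(|k|)|\lesssim\frac{r^{2-|\beta|}}{\jb r}\quad(1\le|\beta|\le3).
\end{equation}
\end{proposition}

\begin{proof}
Put $y=r^2/\tau^2$ and $\psi(y)=\int m(u)(1-yu^2)^{-1}du$. By \eqref{mflat}, $\psi$ is $C^4$, positive and increasing on $[0,1]$. Since $m$ is even, $Q=0$ means $\tau^2=cr^2+\psi(y)$. This is equivalent to the first of the identities
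\[
\theta=\frac{y\psi}{1-cy+y\psi},\qquad\frac{\tau^2}{\jb r^2}=\frac\psi{1-cy+y\psi},
\]
and the second one then follows. The first fraction has positive derivative on $[0,1]$, because $(y\psi)'(1-cy)+cy\psi>0$. It increases from $0$ to $1$ if $c=1$, and from $0$ to $\kappa_0^2/\jb{\kappa_0}^2$ if $c=0$. This proves existence and uniqueness, and shows that $y$ is a $C^4$ function of $\theta$ with $dy/d\theta\approx1$. Hence $\tau/\jb r$ and
\begin{equation}\label{b}
\frac1b=\partial_\tau Q=1+cy+\frac1{\tau^2}\int\frac{(1+yu^2)\,m(u)}{(1-yu^2)^2}\,du\approx1
\end{equation}
are $C^4$ functions of $\theta$. The chain rule gives the last bound in \eqref{KG}, the bound $|\tau''|\lesssim\jb r^{-3}$, and the estimate on the derivative of $\zeta=y^{-1/2}$.

Finally, differentiating $Q(\tau(r),r)=0$ twice gives
\[
\frac{\tau''}b=2c\,\frac{(\tau-r\tau')^2}{\tau^3}+2\int\frac{(\tau'-u)^2\,m(u)}{(\tau-ru)^3}\,du\ \ge\ \frac1{4\tau^3}\int u^2m(u)\,du,
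\]
because $0<\tau-ru\le2\tau$ for $|u|<1$ and $m$ is even. So $\tau''\approx\jb r^{-3}$. Integrating from $\tau'(0)=0$ gives the estimate on $\tau'$.
\end{proof}

At $r=\kappa_0$ the pole $\zeta_L$ reaches the end of the cut $[-1,1]$. The next lemma follows it a little further.

\begin{lemma}\label{threshold}
For small $\eta>0$, the functions $\zeta_L$ and $b_L$ extend to complex-valued $C^3$ functions on $(0,\kappa_0+2\eta]$, with $\Im\zeta_L<0$ for $r>\kappa_0$, and the following holds for $|r-\kappa_0|\le2\eta$. On a neighborhood of $z=1$ independent of $\eta$, the function $h_L-b_L/(z-\zeta_L)$ is continuous in $\{\Im z\ge0\}$. For real $z$ in this neighborhood, its derivatives $\partial_z^j\partial_r^i$ with $i\le2$ and $i+j\le N+2$ are bounded.
\end{lemma}

\begin{proof}
Since $\Phi'(1)<0$, for $r$ near $\kappa_0$ there is a unique real $\xi=\xi(r)$ near $1$ with $\Re\Phi(\xi)=r^2$. It is a decreasing $C^K$ function of $r$, equal to $\zeta_L$ for $r\le\kappa_0$. Let $\Pi_r$ be the Taylor polynomial of $\Phi$ at $\xi(r)$ of degree $N+3$. Its coefficients are $C^3$ in $r$, because $N+6\le K$. By the implicit function theorem, $r^2-\Pi_r$ has a single, simple zero $\zeta(r)$ in a fixed disc around $1$, and $\zeta$ is $C^3$. Let $b(r)$ be the residue at $\zeta(r)$ of
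\[
h^\sharp=\frac{r^2}{z(r^2-\Pi_r(z))}.
\]
For $r\le\kappa_0$ we have $\Pi_r(\xi)=r^2$, so $\zeta=\zeta_L$ and $b=b_L$. For $r>\kappa_0$ we have $\xi<1$ and
\[
i\pi\xi\,m_0(\xi)=\Pi_r(\zeta)-\Pi_r(\xi)=(\zeta-\xi)\big(\Phi'(1)+o(1)\big)\qquad(r\to\kappa_0),
\]
so $\Im\zeta<0$. The continuity in $z$ is clear when $r>\kappa_0$. When $r\le\kappa_0$ it follows from Taylor's formula of order two at $\xi$.

By Cauchy's formula, $h^\sharp-b/(z-\zeta)$ is holomorphic in $z$ in the disc and $C^3$ in $r$. It remains to consider, for real $z$,
\[
h_L-h^\sharp=\frac{r^2}z\,\frac{\Phi-\Pi_r}{(r^2-\Phi)(r^2-\Pi_r)}.
\]
The real parts of $r^2-\Phi$ and $r^2-\Pi_r$ vanish at $\xi$ and have $z$-derivative close to $|\Phi'(1)|$. So both factors are $\gtrsim|z-\xi|$ in modulus. Moreover,
\[
\partial_r\Pi_r=\xi'\,\Phi^{(N+4)}(\xi)\,\frac{(z-\xi)^{N+3}}{(N+3)!},
\]
so $\partial_z^j\partial_r^i(\Phi-\Pi_r)=O(|z-\xi|^{N+4-i-j})$. By Leibniz's rule, $\partial_z^j\partial_r^i(h_L-h^\sharp)=O(|z-\xi|^{N+2-i-j})$. These derivatives are therefore bounded, and those of order less than $N+2$ are continuous across $z=\xi$.
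\end{proof}

We extend $\tau_L=r\zeta_L$ accordingly, so that $\Im\tau_L\le0$. By continuity we can fix $\eta$ so small that the first three estimates in \eqref{KG} hold for the real parts up to $r=\kappa_0+2\eta$. The last estimate in \eqref{KG} and the bounds $|\tau''|\lesssim\jb r^{-3}$, $|\tau|\approx\jb r$ also remain true.

\section{Longitudinal and transverse Green functions}\label{sec-G}

Let $G_L,G_0,G_1,G_2$ be the functions of $(t,r)$ whose Laplace transforms are $i/r$ times $h_L$, $h_T$, $h_T/z$ and $1/z+h_T/z^2$, respectively. The transform of $e^{-irt\xi}$ is $i/r$ times $(z-\xi)^{-1}$. So it suffices to write these four functions as superpositions of simple fractions.

For this we use Schwarz's formula. If $R$ is holomorphic in $\{\Im z>0\}$, continuous up to the real axis, and $R=C/z+O(|z|^{-2})$ at infinity with $C$ real, then
\begin{equation}\label{schwarz}
R(z)=\int_\RR\frac{q(\xi)}{z-\xi}\,d\xi,\qquad q=-\frac1\pi\Im R.
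\end{equation}
Indeed, Cauchy's theorem gives $\int R(\xi)(\xi-z)^{-1}d\xi=2\pi iR(z)$ and $\int\overline{R(\xi)}(\xi-z)^{-1}d\xi=0$, and we subtract the two.

\subsection{Poles and remainders}

Let $\chi(r)$ be smooth, equal to $1$ for $r\le\kappa_0+\eta/2$ and to $0$ for $r\ge\kappa_0+\eta$.

\begin{proposition}\label{green}
We have
\begin{align*}
G_L&=\frac{r^2}{r^2+\kappa_D^2}+2\Re\big(\chi b_Le^{-it\tau_L}\big)+G_L^r,\\
G_l&=b_T\zeta_T^{-l}\big(e^{-it\tau_T}+(-1)^le^{it\tau_T}\big)+G_l^r,\qquad l=0,1,2,
\end{align*}
where, for $0\le i\le2$,
\begin{equation}\label{Gr}
|(r\partial_r)^iG^r|\lesssim
\begin{cases}
r^{-2}\jb{rt}^{-N}&\text{if }r\ge1,\text{ for all four remainders},\\
r^2\log(2/r)\jb{r^3t}^{-N}&\text{if }r\le1,\text{ for }G^r_L,\ G^r_0,\ G^r_1,\\
\jb{r^3t}^{-N}&\text{if }r\le1,\text{ for }G^r_2.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The remainders will have the form $G^r=\int e^{-irtz}q(z,r)\,dz$. Applying $r\partial_r$ to this integral amounts to replacing $q$ by $r\partial_rq-\partial_z(zq)$. Integrating by parts, we get
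\begin{equation}\label{ibp}
(rt)^j|(r\partial_r)^iG^r|\lesssim[q]_j:=\sum_{i_1+i_2\le2}\big\|\partial_z^j(z\partial_z)^{i_1}(r\partial_r)^{i_2}q\big\|_{L^1_z}.
\end{equation}
We use this for $j=0$ and $j=N$. There are no boundary terms at $z=\pm1$, by \eqref{mflat}.

\medskip\noindent{\it The transverse functions.} By Lemma \ref{cut} and Proposition \ref{disp}, the only singularities of $h_T$ in $\{\Im z\ge0\}$ are the real poles $\pm\zeta_T$. Subtracting them does not change the imaginary part on the axis. So \eqref{schwarz} and \eqref{hLT} give
\[
h_T(z)=\int\frac{d\sigma(\xi)}{z-\xi},\qquad d\sigma=b_T(\delta_{\zeta_T}+\delta_{-\zeta_T})+\frac{r^2\xi^2m_T(\xi)}{|M(\xi,r)|^2}\,d\xi.
\]
The measure $\sigma$ is even, and $\int\xi^{-2}d\sigma=-\lim_{z\to0}h_T/z=1$. Dividing by $z$ once and twice, we obtain
\[
\frac{h_T}z=\int\frac{\xi^{-1}d\sigma}{z-\xi},\qquad\frac1z+\frac{h_T}{z^2}=\int\frac{\xi^{-2}d\sigma}{z-\xi}.
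\]
This gives the formula for $G_l$, with the density
\[
q_l(z,r)=\frac{r^2z^{2-l}m_T(z)}{|M(z,r)|^2},\qquad|z|\le1.
\]
If $r\le1$, then $|M|\gtrsim|z|+r^2$, the $z$-derivatives of $M$ are bounded, and $r\partial_rM=2r^2(1-z^2)$. Thus each $\partial_z$ costs a factor $(|z|+r^2)^{-1}$, while $z\partial_z$ and $r\partial_r$ cost nothing. Hence
\[
[q_l]_j\lesssim r^2\int_{-1}^1\frac{dz}{(|z|+r^2)^{l+j}}\lesssim
\begin{cases}r^{2-2j}\log(2/r),&l=0,1,\\ r^{-2j},&l=2.\end{cases}
\]
If $r\ge1$, then $|M|\gtrsim r^2(1-z^2)$, and the derivatives of $M$ by $\partial_z$ and $r\partial_r$ are $O(r^2)$. At most $N+4$ negative powers of $1-z^2$ arise, and \eqref{mflat} absorbs them. So $[q_l]_j\lesssim r^{-2}$. In both cases \eqref{Gr} follows from \eqref{ibp}.

\medskip\noindent{\it The longitudinal function, $|r-\kappa_0|\ge\eta$.} Now $h_L$ has a pole at $0$ with residue $r^2/(r^2+\kappa_D^2)$, and also the real poles $\pm\zeta_L$ if $r<\kappa_0$. We subtract them and apply \eqref{schwarz}, with
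\[
q=\frac{r^2m_0(z)}{|r^2-\Phi(z)|^2}.
\]
Lemma \ref{cut} gives $[q]_j\lesssim r^2\jb r^{-4}$, which implies \eqref{Gr}.

\medskip\noindent{\it The longitudinal function, $|r-\kappa_0|\le2\eta$.} We apply \eqref{schwarz} to
\[
R=h_L-\frac{r^2}{r^2+\kappa_D^2}\,\frac1z-\frac{b_L}{z-\zeta_L}-\frac{\overline{b_L}}{z+\overline{\zeta_L}}.
\]
Near $z=1$ it is controlled by Lemma \ref{threshold}, and near $z=-1$ by symmetry. Elsewhere on the real axis $r^2-\Phi$ stays away from zero if $\eta$ is small, because $\Phi=\kappa_0^2$ only at $\pm1$. Finally, $R$ is holomorphic at infinity and its coefficient of $1/z$ is real, so $\partial_z^j\partial_r^iq=O(|z|^{-2-j})$. Hence $[q]_j\lesssim1$. In this range,
\[
G_L^r=\int e^{-irtz}q\,dz+2(1-\chi)\Re(b_Le^{-it\tau_L}).
\]
The last term and its derivatives decay exponentially, since $\Im\tau_L$ is negative and bounded away from zero on the support of $1-\chi$.
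\end{proof}

\subsection{Representation of the field}

By Lemma \ref{resolvent}, with $*$ denoting convolution in time,
\begin{equation}\label{rep}
\wh E=G_L*\wh S_L+G_0*\wh S_T-G_1\,\omega\times\wh B^0,\qquad\wh B=G_1*(\omega\times\wh S)+G_2\wh B^0.
\end{equation}
We define $U^w$ as the contribution of the exponential terms in Proposition \ref{green}. It has the form \eqref{waves}, with symbols $a$ that vanish for $r\ge\kappa_0+\eta$ in the longitudinal case. We call such symbols \emph{admissible}. Every symbol is admissible in the transverse case.

The rest of the field is $U^d$. It consists of the contributions of the four remainders and of the constant term of $G_L$. By \eqref{comp} and the continuity equation $\partial_t\varrho+\nabla\cdot J=0$, we have $\nabla\cdot(E^0-\int_0^tJ)=\varrho(t)$. So the constant term contributes the screened Coulomb field
\begin{equation}\label{debye}
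-\nabla(\kappa_D^2-\Delta)^{-1}\varrho(t).
\end{equation}

\section{Decay estimates}\label{sec-decay}

We write $f^0_\lambda=(P_{\lambda/2}+P_\lambda+P_{2\lambda})f^0$, so that $P_\lambda f^0=P_\lambda f^0_\lambda$. For $\lambda>1$ we put
\begin{equation}\label{c}
c_\lambda=\lambda^3\|P_\lambda U^0\|_1+\lambda^2\|f^0_\lambda\|_{X_1},\qquad\text{so that}\qquad\sum_{\lambda>1}c_\lambda^2\lesssim\epsilon^2.
\end{equation}

\subsection{Free transport}

A \emph{free moment} is a function $\Sigma(s,x)=\int\mathfrak p(\hv)f^0(x-s\hv,v)\,dv$, where $\mathfrak p$ is a polynomial. Examples are $\varrho$ and the components of $J$.

\begin{lemma}\label{free}
Let $\Sigma$ be a free moment and $1\le j\le n$. There are functions $g_y$, supported in the closed unit ball, such that
\begin{equation}\label{superpose}
\wh\Sigma(s,k)=\int e^{-ik\cdot y}\,\wh g_y(sk)\,dy,\qquad\int\|g_y\|_{H^j(\RR^3)}\,dy\lesssim\|f^0\|_{X_j}.
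\end{equation}
Moreover, for $p\in\{1,2,\infty\}$,
\begin{equation}\label{freeLp}
\|P_\lambda\Sigma(s)\|_p\lesssim\lambda^{3/p'}\jb{\lambda s}^{-j-1/p'}\|f^0_\lambda\|_{X_j}.
\end{equation}
\end{lemma}

\begin{proof}
Change variables to $w=\hv$, so that $dv=\jb v^5dw$, and set $g_y(w)=\mathfrak p(w)\jb v^5f^0(y,v)$. Each derivative in $w$ costs at most one derivative in $v$ and a factor $\jb v^3$. This gives \eqref{superpose} when $f^0$ has compact support in $v$, and in general by density.

Let $g$ be supported in the unit ball, with $\|g\|_{H^j}\le1$. Then $\|g\|_{W^{j,1}}\lesssim1$. So for every $\Lambda>0$,
\begin{equation}\label{gLP}
\|P_\Lambda g\|_1\lesssim\jb\Lambda^{-j},\qquad\Lambda^{-3/2}\|P_\Lambda g\|_\infty\lesssim\|P_\Lambda g\|_2\lesssim\Lambda^{3/2}\jb\Lambda^{-j-3/2}.
\end{equation}
Since $\Sigma(s,x)=\int s^{-3}g_y((x-y)/s)\,dy$, we have $\|P_\lambda\Sigma(s)\|_p\le s^{-3/p'}\int\|P_{\lambda s}g_y\|_p\,dy$. Applying this to $f^0_\lambda$ gives \eqref{freeLp}.
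\end{proof}

\subsection{Bounds on the damped part}

\begin{proposition}\label{damped}
Let $p\in\{1,2,\infty\}$, $1\le j\le n$ and $\gamma=j+1/p'$. Then
\begin{align}
\|P_\lambda U^d(t)\|_p&\lesssim\epsilon_0\,\lambda^{1+3/p'}\log^2(2/\lambda)\,\jb{\lambda^3t}^{-\gamma},&&\lambda\le1,\label{dlow}\\
\|P_\lambda U^d(t)\|_p&\lesssim\lambda^{3/p'}\jb{\lambda t}^{-\gamma}\big(\|P_\lambda U^0\|_1+\lambda^{-1}\|f^0_\lambda\|_{X_j}\big),&&\lambda>1.\label{dhigh}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{bern}, on frequencies $r\approx\lambda$ each remainder $G^r(t)$, multiplied by any symbol, acts on $L^p$ with norm bounded by the right-hand side of \eqref{Gr} at $r=\lambda$. Since $\gamma\le N$, this handles the terms containing $E^0$ and $B^0$. For $\lambda\le1$ we use here
\[
\|P_\lambda E^0\|_1\lesssim\lambda^{-1}\|\nabla E^0\|_1\lesssim\lambda^{-1}\epsilon_0,\qquad\|P_\lambda B^0\|_1\lesssim\lambda\|\Delta^{-1}\nabla\times B^0\|_1\le\lambda\epsilon_0,
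\]
and the fact that $G_2$ acts only on $B^0$. The multiplier in \eqref{debye} has norm $\lesssim\min(\lambda,\lambda^{-1})$, so that term is covered by \eqref{freeLp}.

For the convolutions with $J$ we use \eqref{freeLp} and the following inequality, with $\nu=\min(\lambda^3,\lambda)$:
\[
\int_0^t\jb{\nu(t-s)}^{-N}\jb{\lambda s}^{-\gamma}\,ds\lesssim\lambda^{-1}\log(2\lambda/\nu)\,\jb{\nu t}^{-\gamma}.
\]
To check it, split the integral at $t/2$. The part $s\ge t/2$ is $\lesssim t\jb{\nu t}^{-1}\jb{\lambda t}^{-\gamma}\lesssim\lambda^{-1}\jb{\nu t}^{-\gamma}$. The part $s\le t/2$ is $\lesssim\lambda^{-1}\jb{\nu t}^{-N}$ if $\gamma>1$. If $\gamma=1$ there is an extra factor $\log(2+\lambda t)\lesssim\log(2\lambda/\nu)\jb{\nu t}$, and we use $N\ge2$.
\end{proof}

\subsection{Bounds on the waves}

In this subsection $\tau$ is $\tau_L$ or $\tau_T$. The following standard consequence of \eqref{KG} is proved in Appendix \ref{sec-osc}.

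\begin{lemma}\label{dispersive}
\begin{itemize}
\item[(i)] Let $\wh u$ be supported in $\lambda/2\le r\le2\lambda$, and also in $r\le\kappa_0+\eta$ if $\tau=\tau_L$. Then
\[
\|e^{-it\tau(D)}u\|_\infty\lesssim\min\big(\lambda^3,\jb\lambda^{5/2}t^{-3/2}\big)\|u\|_1.
\]
\item[(ii)] If $a$ is an admissible symbol, then $\|P_{\le1}a(D)e^{-it\tau(D)}u\|_\infty\lesssim\jb t^{-3/2}\|u\|_1$.
\end{itemize}
\end{lemma}

For the source term we cannot simply combine this with \eqref{freeLp}. With one velocity derivative, $\|P_\lambda J(s)\|_1$ is only $O(1/s)$, which is not integrable. The missing decay comes from the monotonicity of the phase velocity $\zeta$.

\begin{lemma}\label{duhamel}
Let $a$ be an admissible symbol, let $\Sigma$ be a free moment, and put
\[
W(t)=P_\lambda a(D)\int_0^te^{-i(t-s)\tau(D)}\Sigma(s)\,ds.
\]
Then
\[
\|W(t)\|_2\lesssim\lambda^{1/2}\|f^0_\lambda\|_{X_1},\qquad\|W(t)\|_\infty\lesssim\lambda^{-1/2}\jb\lambda^{5/2}\jb t^{-3/2}\|f^0_\lambda\|_{X_1}.
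\]
\end{lemma}

\begin{proof}
By \eqref{superpose} and Minkowski's inequality, we may assume that $\wh\Sigma(s,k)=\wh g(sk)$, where $g$ is supported in the unit ball and $\|g\|_{H^1}\le1$. Put $a_\lambda=\phi(r/\lambda)a$. By \eqref{gLP} and the Cauchy--Schwarz inequality,
\begin{equation}\label{crude}
\lambda^{-3/2}\|a_\lambda\wh g(sk)\|_{L^1_k}\lesssim\|a_\lambda\wh g(sk)\|_{L^2_k}\lesssim\lambda^{3/2}\jb{\lambda s}^{-5/2}.
\end{equation}
Integrating in $s$ gives the $L^2$ bound. It also gives $\|W\|_\infty\lesssim\lambda^2$, which is enough if $t\le1$ or $\lambda t\le16$.

In the remaining case, insert $1=\sum_{\Lambda\ge1}\phi_\Lambda(sr)$ in the time integral, where $\Lambda$ is dyadic, $\phi_1=\chi_0$, and $\phi_\Lambda=\phi(\cdot/\Lambda)$ for $\Lambda>1$. The term of index $\Lambda$ is supported in $s\le t_\Lambda:=4\Lambda/\lambda$. The terms with $t_\Lambda>t/2$ are supported in $s\ge t/32$, so by \eqref{crude} their sum is $O(\lambda^{1/2}t^{-3/2})$ in $L^\infty$. Every other term equals $e^{-i(t-t_\Lambda)\tau(D)}u_\Lambda$, where
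\begin{equation}\label{uL}
\wh u_\Lambda(k)=a_\lambda(k)\int_0^{t_\Lambda}e^{-i(t_\Lambda-s)\tau}\phi_\Lambda(sr)\,\wh g(sk)\,ds.
\end{equation}
By Lemma \ref{dispersive}(i), it suffices to prove that
\begin{equation}\label{gain}
\|u_\Lambda\|_1\lesssim\lambda^{-1/2}\Lambda^{-1/4}.
\end{equation}

Let $Z_\omega(\sigma)=\mathbf 1_{\sigma>0}\,\phi_\Lambda(\sigma)\wh g(\sigma\omega)$. Since $g\in H^1$ and $\wh g$ is bounded, polar coordinates give
\[
\int_{\mathbb S^2}\|Z_\omega\|_{L^2}^2\,d\omega\lesssim\Lambda^{-4}.
\]
Write $\zeta(r)=\xi-i\nu$ with $\nu\ge0$. Change variables to $\sigma=sr$ in \eqref{uL}. Since $\sigma\le2\Lambda\le rt_\Lambda$, we get
\[
r|\wh u_\Lambda(r\omega)|\lesssim I_\omega(r):=\Big|\int e^{i\sigma\xi}e^{-\nu|\sigma-2\Lambda|}Z_\omega(\sigma)\,d\sigma\Big|.
\]
The last integral is the convolution of $\check Z_\omega(\xi)=\int e^{i\sigma\xi}Z_\omega\,d\sigma$ with a modulated Poisson kernel. Whatever the value of $\nu$, it is bounded by the Hardy--Littlewood maximal function of $\check Z_\omega$ at $\xi$, and the maximal operator is bounded on $L^2(\RR)$ \cite[Chapters I and III]{Stein}. By \eqref{KG}, $r\mapsto\xi$ is monotone and $|dr/d\xi|\lesssim\lambda^2\jb\lambda$. We also have $I_\omega^2\lesssim\Lambda\|Z_\omega\|_{L^2}^2$ by the Cauchy--Schwarz inequality. Therefore, integrating over the radii in the support of $a_\lambda$,
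\[
\int I_\omega(r)^2\,dr\lesssim\min\big(\lambda^2\jb\lambda,\lambda\Lambda\big)\|Z_\omega\|_{L^2}^2\lesssim\lambda^2\Lambda^{1/2}\|Z_\omega\|_{L^2}^2.
\]
Integrating in $\omega$, we obtain $\|\wh u_\Lambda\|_{L^2}\lesssim\lambda\Lambda^{-7/4}$.

Now differentiate \eqref{uL} twice in $k$. The numbers $s$, $t_\Lambda-s$ and $1/\lambda$ are all $O(t_\Lambda)$, and $s=(\Lambda/r)(sr/\Lambda)$. So the result is $t_\Lambda^2$ times a finite sum of expressions of the form \eqref{uL}. In these, $a_\lambda$ and $\phi_\Lambda$ are replaced by bounded functions with the same supports, and $g$ by $w^\beta g$ with $|\beta|\le2$. The argument above applies to each of them, so $\|\nabla_k^2\wh u_\Lambda\|_{L^2}\lesssim t_\Lambda^2\lambda\Lambda^{-7/4}$. By \eqref{bern}, $\|u_\Lambda\|_1\lesssim t_\Lambda^{3/2}\lambda\Lambda^{-7/4}$, which is \eqref{gain}.
\end{proof}

\begin{proposition}\label{wave}
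Each term $W$ of the form \eqref{waves} satisfies
\begin{align}
\|P_{\le1}W(t)\|_2&\lesssim\epsilon,&\|P_{\le1}W(t)\|_\infty&\lesssim\epsilon\jb t^{-3/2},\label{wlow}\\
\|P_\lambda W(t)\|_2&\lesssim\lambda^{-3/2}c_\lambda,&\|P_\lambda W(t)\|_\infty&\lesssim c_\lambda\jb t^{-3/2}\qquad(\lambda>1).\label{whigh}
\end{align}
\end{proposition}

\begin{proof}
The bounds \eqref{whigh} follow directly from Plancherel's theorem and Lemmas \ref{dispersive}(i) and \ref{duhamel}. We turn to \eqref{wlow}.

Since $\int\rho[f^0]\,dx=0$, we have $\rho[f^0]=\nabla\cdot Y$, where
\[
\wh Y(k)=-\int_0^1\wh{x\rho[f^0]}(sk)\,ds,\qquad\|Y\|_1\le\|x\rho[f^0]\|_1.
\]
So $\wh E^0=\wh{\mP E^0}+\omega(\omega\cdot\wh Y)$. Thus $E^0$ and $B^0$ are sums of symbols applied to functions of size $O(\epsilon)$ in $L^1$. For the first type of term in \eqref{waves}, \eqref{wlow} now follows from Plancherel's theorem and Lemma \ref{dispersive}(ii).

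For the second type, the $L^2$ bound follows by summing Lemma \ref{duhamel} over $\lambda\le1$. For the $L^\infty$ bound we integrate by parts once:
\[
\int_0^te^{-i(t-s)\tau}\wh J(s)\,ds=\frac1{i\tau}\Big(\wh J(t)-e^{-it\tau}\wh J(0)-\int_0^te^{-i(t-s)\tau}\partial_s\wh J(s)\,ds\Big).
\]
Here $a/\tau$ is again an admissible symbol. By \eqref{freeLp}, the first term contributes at most $C\epsilon_0\sum_{\lambda\le1}\lambda^3\jb{\lambda t}^{-2}\lesssim\epsilon_0\jb t^{-2}$. The second is covered by Lemma \ref{dispersive}(ii), since $\|J(0)\|_1\lesssim\epsilon_0$. In the third, $\partial_sJ$ is a sum of first-order $x$-derivatives of free moments. This gains a factor $\lambda$ in Lemma \ref{duhamel}, and the contribution is at most $C\epsilon_0\jb t^{-3/2}\sum_{\lambda\le1}\lambda^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the decomposition \eqref{split}. Let $p\in\{1,\infty\}$ and $|\alpha|\le M_0$, and put $\kappa=1+|\alpha|+3/p'$ and $\gamma=n+1/p'$. Then $\kappa\le3\gamma$ by \eqref{indices}. For small $\delta>0$, \eqref{dlow} gives
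\[
\|\partial_x^\alpha P_{\le1}U^d(t)\|_p\lesssim\epsilon_0\sum_{\lambda\le1}\lambda^{\kappa-3\delta}\jb{\lambda^3t}^{-\gamma}\lesssim\epsilon_0\jb t^{-\kappa/3+\delta}.
\]
This is \eqref{reg} for $p=1$ and $p=\infty$. The other values of $p$ follow by interpolation.

By \eqref{dhigh} with $j=1$, the blocks $P_\lambda U^d$ with $\lambda>1$ satisfy \eqref{whigh} with an extra factor $\jb t^{-1/2}$. So \eqref{wlow}, \eqref{whigh} and \eqref{c} give the two Besov bounds in \eqref{oscinf}. They also give the $L^\infty$ bound on $E^w_L$, which has only finitely many blocks with $\lambda>1$. Interpolating in \eqref{whigh} bounds the $L^p$ norm of each high block by $C\epsilon\lambda^{-3/p}\jb t^{-3(1/2-1/p)}$, which is summable for $p<\infty$. Together with \eqref{wlow}, this proves \eqref{oscp}.

Finally, suppose that the data have the additional regularity described in Section \ref{sec-wave}. Then the bracket in \eqref{dhigh}, with $j=n$, is $O(\lambda^{-M_0-4})$. So $\sum_{\lambda>1}\|\partial_x^\alpha P_\lambda U^d\|_p\lesssim\jb t^{-\gamma}\le\jb t^{-\kappa/3}$, and the tail satisfies \eqref{reg}.\qed

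\appendix

\section{Oscillatory integrals}\label{sec-osc}

We prove Lemma \ref{dispersive}. Let $a$ be a symbol supported in $r\approx\lambda$, inside the domain of $\tau$, and put
\[
\mathcal K(t,x)=\int e^{i(k\cdot x-t\tau(r))}a(k)\,dk,\qquad V=\lambda/\jb\lambda.
\]
The exponential has modulus at most $1$, so $|\mathcal K|\lesssim\lambda^3$. Let $C$ be large, and suppose first that $|x|\notin[tV/C,CtV]$. By \eqref{KG}, the real part of the gradient of the phase has size $\gtrsim tV$, and the derivatives of the phase of order $j=2,3$ are $O(tV\lambda^{1-j})$. Two integrations by parts give
\begin{equation}\label{nonstat}
|\mathcal K|\lesssim\lambda^3\jb{t\lambda V}^{-2}\lesssim\jb\lambda^{3/2}t^{-3/2}.
\end{equation}

Suppose next that $|x|\approx tV$ and that $a$ is radial. Then
\[
\mathcal K=\frac{2\pi}{i|x|}\sum_\pm\pm\int e^{i\Theta_\pm(r)}\,r\,a(r)\,dr,\qquad\Theta_\pm=\pm r|x|-t\tau(r).
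\]
Put $A=t\jb\lambda^{-3}$. On the range of integration $-\Re\Theta_\pm''\approx|\Theta_\pm''|\approx A$, so there is a point $r_0$ with $|\Theta_\pm'(r)|\gtrsim A|r-r_0|$. The amplitude $ra$ has supremum and total variation $O(\lambda)$. We bound the part $|r-r_0|\le A^{-1/2}$ trivially and integrate by parts once on the rest. Each integral is then $O(\lambda A^{-1/2})$, and
\[
|\mathcal K|\lesssim\frac{\lambda A^{-1/2}}{tV}=\jb\lambda^{5/2}t^{-3/2}.
\]
Choosing a radial $a$ equal to $1$ on the support of $\wh u$ proves (i).

For (ii), split the kernel into dyadic pieces with $\lambda\le1$, and fix $(t,x)$. Only $O(1)$ values of $\lambda$ satisfy $|x|\in[tV/C,CtV]$. Each of these pieces is $O(\jb t^{-3/2})$, by (i) and \eqref{bern}. By \eqref{nonstat}, the sum of the others is $\lesssim\sum_{\lambda\le1}\lambda^3\jb{t\lambda^2}^{-2}\lesssim\jb t^{-3/2}$.\qed

\section{Proof of Proposition \ref{counter}}\label{sec-counter}

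By \eqref{b} and the relation $\tau_T^2=r^2+\psi(y)$, we have $b_T\to1/2$ both as $r\to0$ and as $r\to\infty$. Also $\tau_T-r\to0$ as $r\to\infty$.

\medskip\noindent{\it Part} (a). Let $f_*(v)=\hv_1\hv_2f_{**}(v)$, where $f_{**}\in C_c^\infty$ is radial, nonnegative and nonzero. For $\ell\to0$, take
\[
E^0=B^0=0,\qquad\wh f^0(k,v)=\phi(\ell r)f_*(v).
\]
By parity $\rho[f^0]=\bj[f^0]=0$, and by scaling $\epsilon_0$ does not depend on $\ell$. We have $\wh J(s,k)=\phi(\ell r)Z(sk)$, where $Z(\xi)=\int e^{-i\xi\cdot\hv}\hv f_*\,dv$ is a Schwartz function. By Proposition \ref{green}, $G_1=-i\sin(rt)+o(1)$ as $r\to\infty$, uniformly for bounded $t$. So \eqref{rep} gives, uniformly for bounded $t$,
\begin{equation}\label{Bell}
\wh B(t,k)=\frac{i\phi(\ell r)}r\Big[\omega\times\int_0^{rt}\sin(rt-\sigma)Z(\sigma\omega)\,d\sigma+o(1)\Big].
\end{equation}
As $rt\to\infty$, the bracket equals $\frac1{2i}(e^{irt}C_+-e^{-irt}C_-)+o(1)$, where
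\[
C_\pm(\omega)=\omega\times\int_0^\infty e^{\mp i\sigma}Z(\sigma\omega)\,d\sigma=-i\,\omega\times\int\frac{\hv f_*}{\omega\cdot\hv\pm1}\,dv.
\]
The third component of $C_+(e_1)$ is $i\int\hv_1^2\hv_2^2(1-\hv_1^2)^{-1}f_{**}\,dv\ne0$. For fixed $t>0$ the cross terms in $|\wh B|^2$ average out in $r$, so $\|B(t)\|_2^2\gtrsim\ell^{-1}\to\infty$.

Now take $t=\ell t_0$ with $t_0$ large and fixed. By \eqref{Bell}, $\ell^{-1}\wh B(\ell t_0,k/\ell)$ converges uniformly to a nonzero function supported in a fixed annulus. Hence $\|B(\ell t_0)\|_\infty\gtrsim\ell^{-2}$. Since $B$ occupies $O(1)$ dyadic blocks, \eqref{oscinf} and \eqref{reg} would bound this norm by $C\epsilon$. But $\epsilon\lesssim1+\ell^{-s}$ if $\lambda^4$ is replaced by $\lambda^{2s}$ in \eqref{eps1}. So $s\ge2$ is necessary.

\medskip\noindent{\it Part} (b). For $\ell\to\infty$, take
\[
f^0=0,\qquad B^0=0,\qquad\wh E^0(k)=i\ell\,\phi(\ell r)\,\omega\times e_3.
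\]
Then $E^0=\ell^{-2}e(x/\ell)$ for a fixed nonzero divergence-free Schwartz field $e$, and $\epsilon_0\lesssim1$. By \eqref{rep}, $\wh E(t)=G_0\wh E^0$. By Proposition \ref{green}, $G_0=\cos(t\tau_T)+o(1)$ as $r\to0$, uniformly in $t$, and $\tau_T=\tau_T(0)+O(r^2)$. Choose $t$ to be a multiple of $2\pi/\tau_T(0)$ with $t\sim c_0\ell^2$, where $c_0>0$ is small. Then $|G_0-1|\lesssim c_0+o(1)$ on the support of $\wh E^0$, so
\[
\|E(t)-E^0\|_\infty\lesssim(c_0+o(1))\,\ell^{-2}.
\]
Since $E=P_{\le1}E$, we conclude that $\|P_{\le1}E(t)\|_\infty\gtrsim\ell^{-2}\approx t^{-1}$.\qed

\end{document}
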